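\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalize]{cleveref}

\newcommand{\word}[1]{\textbf{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{zb}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spn}{span}

\title[The lower bound theorem for all polytopes]{The generalized lower bound theorem for all polytopes,\\ and totally nonnegative matroid Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the generalized lower bound theorem from simplicial polytopes to all convex polytopes, for faces of every dimension, and determine the cases of equality.
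In every dimension at least six, this gives linear inequalities on flag numbers that do not follow from Kalai's convolutions of toric $g$-numbers.
As a corollary, we obtain positivity results for a two-variable polynomial built from the cells of the totally nonnegative matroid Schubert variety. It specializes to the toric $g$-polynomials of a polytope and of its dual.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Matroid Schubert varieties}
The closure $Y_V$ of a linear subspace $V\subset\R^E$ in a product of projective lines \cite{AB} is a source of inequalities.
Hard Lefschetz for its intersection cohomology shows that the lattice of flats is top-heavy \cite{HW,BHMPW}.
The Betti numbers of this intersection cohomology form the $Z$-polynomial \cite{PXY}, which is $\gamma$-positive \cite{FMSV}.

He, Simpson and Xie \cite{HSX} proved that the \word{totally nonnegative part} $\mathcal Y_V$, the closure of $V\cap\R^E_{\geq0}$, is a regular CW ball.
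Its cells are indexed by nested pairs of acyclic flats.
Write $V\cap\R^E_{\geq 0}$ as the cone over a polytope $P$. Acyclic flats correspond to faces of $P$, so cells correspond to pairs of faces $G\subset G'$. Every convex polytope occurs.

Thus, in passing from $Y_V$ to $\mathcal Y_V$, the problem of counting flats becomes the problem of counting flags of faces of an \emph{arbitrary} convex polytope. We ask which inequalities these counts satisfy.

\subsection{Lower bound theorems}
For simplicial $d$-polytopes the answer is classical. The number of $j$-faces is
\[
f_j=\sum_{i\le d/2} m_{ij}\,g_i,\qquad\text{where}\quad m_{ij}:=\binom{d+1-i}{d-j}-\binom{i}{d-j}.
\]
The \word{generalized lower bound theorem}, conjectured by McMullen and Walkup \cite{MW} and proved by Stanley \cite{St80}, says that every truncation of this sum is a lower bound:
\begin{equation}\label{classical}
f_j\ \geq\ \sum_{i\le k}m_{ij}\,g_i .
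\end{equation}
The case $k=1$ is Barnette's lower bound theorem \cite{Ba}. Murai and Nevo \cite{MN} described the cases of equality.

For a general polytope, Stanley \cite{St87} defined the toric $g$-polynomial $g(P,t)=\sum_i g_i(P)t^i$. The inequality \eqref{classical} is then false, already for the cube. The known substitutes include the following.
\begin{itemize}
\item \word{Rigidity}: Kalai \cite{K87} proved \eqref{classical} for $j=k=1$, after adding the diagonals of a triangulation of each $2$-face.
\item \word{Hard Lefschetz}: $g_i(P)\geq0$ for all $i$, by Karu \cite{Karu}.
\item \word{Monotonicity}: $g(P)\geq g(G)\,g(P/G)$ for every face $G$. This was conjectured by Kalai and proved by Braden and MacPherson \cite{BM}; see \cite{Br} for nonrational polytopes.
\item \word{Convolution}: products of $g$-numbers and dual $g$-numbers, summed over chains of faces, are nonnegative \cite{K88}.
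\end{itemize}
Convolutions and the $\mathbf{cd}$-index are the two main sources of linear inequalities on flag numbers; see \cite{Eh}.
Such inequalities underlie the known results on unavoidable faces, most recently \cite{DFGLZ}.
Adiprasito, Burens and Nevo \cite{ABN} extended the description of equality in \eqref{classical} to polytopes whose low-dimensional skeleton is simplicial.

\subsection{Main result}\label{sec:main}
Let $P$ be a $d$-polytope. Define its \word{$k$-truncated face numbers} by
\[
f_j^{\le k}(P):=\sum_{G\subsetneq P}\ \sum_{a\le k}\binom{a}{\dim G-j}\,g_a(G),
\]
where $G$ runs over the proper faces. If $k=0$, or if $P$ is simplicial, this is $f_j(P)$.
In general, it counts $j$-simplices as though each face $G$ had a triangulation with $h$-vector $(g_0(G),\dots,g_k(G),0,\dots,0)$.
For $k=1$, this amounts to pretending that every face is a stacked polytope.

\begin{thm}\label{main}
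Let $P$ be any convex $d$-polytope. Let $0\le k\le d/2$ and $0\le j\le d-1$.
\begin{enumerate}
\item\label{main:ineq} We have
\[
f_j^{\le k}(P)\ \geq\ \sum_{i\le k}m_{ij}\,g_i(P).
\]
\item\label{main:eq} If $j\geq k$, then equality holds if and only if $g_{k+1}(P)=0$.
\item\label{main:new} If $k\geq1$ and $d\geq 2k+4$, then the inequality for $j=d-1$ is not a nonnegative combination of Kalai's convolution inequalities.
\end{enumerate}
\end{thm}

Let us compare this with the results above.
For $j=k$, the difference of the two sides is $g_{k+1}(P)$. So the family begins at Karu's inequality, and Karu's theorem is an input to the proof.
For $k=1$, we get Barnette's bounds for all polytopes. If $f_{0,j}$ counts incidences between vertices and $j$-faces, they read
\begin{align*}
f_{0,j}+f_{0,j+1}-jf_j-(j+2)f_{j+1}&\ \geq\ \binom dj f_0-j\binom{d+1}{j+1}\qquad(1\le j\le d-2),\\
f_{0,d-1}&\ \geq\ (d-1)(f_0+f_{d-1})-(d+1)(d-2).
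\end{align*}
For $k=\lfloor d/2\rfloor$ the inequality is an identity. Subtracting from it the case $j=d-1$ gives
\[
\sum_{F\text{ facet}}\ \sum_{i>k}g_i(F)\ \le\ \sum_{i>k}(d+1-2i)\,g_i(P).
\]
Monotonicity bounds the $g$-numbers of one facet by those of $P$. This inequality bounds the total over \emph{all} facets, however many there are.

We now return to $\mathcal Y_V$. For a polytope $Q$, let $Q^*$ be its dual, put $\rho(Q):=\dim Q+1$, and set $e(Q,t):=t^{\rho(Q)}g(Q,1/t)/(1-t)^{\rho(Q)}$.
Summing over the cells of $\mathcal Y_V$, define
\[
H_P(s,t):=\sum_{\emptyset\subset G\subset G'\subset P}e(G,s)\,e\big((P/G')^*,t\big).
\]
The \word{$Z$-polynomial} of $P$ is $Z_P(t):=\sum_G t^{\rho(G)}g(G,1/t)\,g((P/G)^*,t)$ \cite{Pr}.
Ferroni and Riccardi \cite{FR} showed that it is the toric $h$-polynomial of the sphere dual to $\partial\mathcal Y_V$.
This sphere need not be polytopal \cite{Do}, so Karu's theorem does not apply to it.

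\begin{thm}\label{gamma}
There is a unique polynomial $\gamma_P(u,v)=\sum\gamma_{pq}u^pv^q$ such that
\[
H_P(s,t)=\left(\frac{1-st}{(1-s)(1-t)}\right)^{d+1}\gamma_P\!\left(\frac{s(1-t)^2}{(1-st)^2},\ \frac{t(1-s)^2}{(1-st)^2}\right).
\]
\begin{enumerate}
\item\label{gamma:spec} We have $\gamma_P(u,0)=g(P,u)$ and $\gamma_P(u,v)=\gamma_{P^*}(v,u)$. Moreover, $Z_P(t)=(1+t)^{d+1}\gamma_P(z,z)$ for $z=t/(1+t)^2$.
\item\label{gamma:facet} For $k\le d/2$, the coefficient $\gamma_{k1}$ is the difference of the two sides of \cref{main}(\ref{main:ineq}) for $j=d-1$.
\item\label{gamma:pos} We have $\gamma_{pq}\geq0$ if $\min(p,q)\le1$, or if $p+q\geq\deg g(P)$, or if $p\geq\deg g(F)$ for all facets $F$.
\end{enumerate}
\end{thm}

In particular, $Z_P$ is $\gamma$-positive when $d\le 9$, and when $P$ is simplicial or simple.
We do not prove that $\gamma_{pq}\geq 0$ in general; the first case left open is $\gamma_{22}$ for $d=10$.

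\begin{zb}
Let $V\subset\R^{12}$ be cut out by $x_1+y_1=\dots=x_6+y_6$. Then $P$ is the $6$-cube, and $g(P,t)=1+57t+69t^2+5t^3$. For $k=1$, \cref{main} compares the last two rows below.
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
f_j&192&240&160&60&12\\
f_j^{\le1}&432&1120&1460&1032&324\\
m_{0j}+m_{1j}g_1&363&890&1175&876&292
\end{array}
\]
The differences in the first and last columns are $g_2=69$ and $\gamma_{11}=32$. The whole polynomial is
\[
\gamma_P=1+57u+5v+69u^2+32uv+9v^2+5(u^3+u^2v+uv^2+v^3).
\]
Setting $u=0$ gives the $g$-polynomial of the cross-polytope.
\end{zb}

\section{Polytopes and intersection cohomology}
We collect the published results that we use. Braden's survey \cite{Br} is a convenient reference.

\subsection{}
The empty set and $P$ itself count as faces of $P$. For faces $x\le y$, the interval $[x,y]$ is the face lattice of a polytope $y/x$. Its rank is $\rho=\rho(x,y):=\dim y-\dim x$.
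We work in the incidence algebra of the face lattice, where $(\alpha\beta)_{xy}=\sum_{x\le z\le y}\alpha_{xz}\beta_{zy}$.
Let $\zeta$ be the constant function $1$, and let $\sigma$ be the automorphism given by $\alpha^\sigma_{xy}:=(-1)^{\rho}\alpha_{xy}$.

The \word{toric $g$-polynomials} $g_{xy}(t)=g(y/x,t)$ are determined by $g_{xx}=1$, by $\deg g_{xy}<\rho/2$ for $x<y$, and by
\begin{equation}\label{recursion}
t^{\rho(x,y)}g_{xy}(1/t)=\sum_{x\le z\le y}g_{xz}(t)\,(t-1)^{\rho(z,y)}.
\end{equation}
Set $g^*_{xy}(t):=g((y/x)^*,t)$.

\begin{thm}\label{gfacts}
Let $P$ be a polytope.
\begin{enumerate}
\item\label{g:inv} The inverse of $g$ in the incidence algebra is $(g^*)^\sigma$ \cite{St92}.
\item\label{g:mono} The coefficients of $g(P)$ are nonnegative, and $g(P)\geq g(G)\,g(P/G)$ coefficientwise for every face $G$ \cite{Karu,BM,Br}.
\item\label{g:zero} If $g_{k+1}(P)=0$, then $g_i(P)=0$ for all $i>k$ \textup{(}Kalai; see the appendix of \cite{Br}\textup{)}.
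\item\label{g:pyr} A pyramid over $P$ has the same $g$-polynomial as $P$ \cite{K88}.
\end{enumerate}
\end{thm}

\subsection{}
Let $d\geq1$. Let $C$ be the cone over $P$, and assume it spans the $(d+1)$-dimensional space $V$.
For a face $G$, write $\spn G\subset V$ for the span of the corresponding cone. It has dimension $\rho(G)$.
Let $A:=\Sym V^*$ and $A_G:=\Sym(\spn G)^*$, with linear forms in degree $1$.

Fix a point $w$ in the interior of $C$ and a linear form $\ell$ with $\ell(w)=1$. Set
\[
S:=\Sym (V/\R w)^*\subset A .
\]
This is a polynomial ring in $d$ variables. If $G$ is a proper face, then $w\notin\spn G$, so $S\to A_G$ is surjective.
For a graded module $X$, we write $X(-n)$ for $X$ with its degrees raised by $n$.

The next statement describes the combinatorial intersection cohomology sheaf of \cite{BBFK,BL} on the boundary of $C$. Part (\ref{ih:hl}) is Karu's theorem \cite{Karu}. See \cite[Section 2]{Br} for this formulation.

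\begin{thm}\label{ih}
There are graded $A_G$-modules $I_G$, one for each proper face $G$, with compatible surjective $A$-linear restriction maps $I_G\to I_{G'}$ for $G'\subset G$. They have the following properties.
\begin{enumerate}
\item\label{ih:free} The $A_G$-module $I_G$ is free, with $g_a(G)$ generators in degree $a$.
\item\label{ih:exact} Let $I^\bullet$ be the cellular complex. Its terms are $I^c:=\bigoplus_{\rho(G)=d-c}I_G$ for $0\le c\le d$, and its differentials are signed sums of restriction maps. Its only cohomology is $M:=H^0(I^\bullet)$, which is a free $S$-module.
\item\label{ih:hl} Let $\overline M:=M\otimes_S\R$. There are subspaces $\Pi_i\subset\overline M_i$ of dimension $g_i(P)$ such that $\ell^{d-2i}$ is injective on $\Pi_i$ and
\[
\overline M=\bigoplus_{i\le d/2}\ \bigoplus_{b=0}^{d-2i}\ell^b\,\Pi_i .
\]
\end{enumerate}
\end{thm}

\section{The lower bound theorem}
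This section proves parts (\ref{main:ineq}) and (\ref{main:eq}) of \cref{main}.
We truncate each stalk $I_G$ at degree $k$, which destroys the exactness of $I^\bullet$. The Lefschetz strings that start in degree at most $k$ nevertheless survive as a retract of the truncated complex. After dualizing, the complement of this retract is a torsion-free module, and it measures the gap in all the inequalities at once.

Fix $k\geq0$. Let $J_G\subset I_G$ be the submodule generated by the elements of degree at most $k$.
It is free over $A_G$, with $g_a(G)$ generators in degree $a$ for each $a\le k$.
The restriction maps are surjective in every degree, so they send $J_G$ \emph{onto} $J_{G'}$.
In particular, the $J_G$ form a subcomplex $J^\bullet\subset I^\bullet$.

Lift a basis of each $\Pi_i$ to a set $B_i\subset M_i$. By \cref{ih} and Nakayama's lemma, the elements
\[
\ell^b m,\qquad m\in B_i,\quad 0\le b\le d-2i,\quad i\le d/2,
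\]
form an $S$-basis of $M$. Let $N$ be the $S$-span of those with $i\le k$.

\begin{lem}\label{retract}
In the derived category of graded $S$-modules, $N$ is a retract of $J^\bullet$.
\end{lem}
\begin{proof}
Let $m\in B_i$ with $i\le k$. The component of $m$ in $I_F$ has degree at most $k$ for every facet $F$, so it lies in $J_F$.
Since $J_F$ is an $A$-submodule, the same is true of $\ell^bm$. Hence $N\subset M\cap J^0=H^0(J^\bullet)$, and we get a chain map $N\to J^\bullet$.

Let $M\to N$ be the $S$-linear projection that kills the remaining basis elements.
By \cref{ih}(\ref{ih:exact}), the inclusion $M\to I^\bullet$ is a quasi-isomorphism. The composite $N\to J^\bullet\to I^\bullet\simeq M\to N$ is the identity.
\end{proof}

Let $\D:=\operatorname{RHom}_S(-,S(-d))$.

\begin{lem}\label{dual}
The complex $\D(J^\bullet)$ has cohomology only in degree $0$. Call this module $Q$.
\begin{enumerate}
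\item\label{dual:filt} The module $Q$ has a finite filtration whose factors are the modules $A_G(a-\rho(G))$. Here $G$ runs over the proper faces, $a\le k$, and each factor occurs $g_a(G)$ times.
\item\label{dual:tf} The $S$-module $Q$ is torsion-free.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho(G)=d-c$. Then $A_G$ is the quotient of $S$ by $c$ independent linear forms.
By the Koszul resolution, $\Ext^n_S(A_G(-a),S(-d))$ vanishes for $n\neq c$. For $n=c$, it is $A_G$ with its generator in degree $d-c-a=\rho(G)-a$.
So $\D(J^c[-c])$ is a module in cohomological degree $0$, and it is the direct sum of the listed factors with $\rho(G)=d-c$.
Dualize the triangles
\[
J^{\geq c+1}\to J^{\geq c}\to J^c[-c].
\]
Descending induction on $c$ now gives the first assertion and (\ref{dual:filt}).

For (\ref{dual:tf}), let $c\geq1$. We claim that $H^c(J^\bullet)$ has Krull dimension less than $d-c$.
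As an $A$-module, it is supported on the union of the subspaces $\spn G$ with $\rho(G)=d-c$, and these subspaces are distinct.
Localize at the generic point of one of them, say $\spn G$. Of the summands of $J^c$, only $J_G$ survives.
Since $c\geq1$, some proper face $G'$ covers $G$, and $J_{G'}\to J_G$ is surjective.
So the localized differential $J^{c-1}\to J^c$ is surjective, and the claim follows.

The module $H^c(J^\bullet)$ is finitely generated over $S$, so it has codimension greater than $c$ over $S$. Therefore
\[
\Ext^c_S(H^c(J^\bullet),S)=0\qquad\text{for all }c\geq1.
\]
Filtering $\tau_{\geq1}J^\bullet$ by its cohomology modules gives $H^0\D(\tau_{\geq1}J^\bullet)=0$.
The triangle $H^0(J^\bullet)\to J^\bullet\to\tau_{\geq1}J^\bullet$ then embeds $Q$ in $\Hom_S(H^0(J^\bullet),S(-d))$, which is torsion-free.
\end{proof}

Apply $\D$ to the retraction of \cref{retract}. We obtain a decomposition of graded $S$-modules
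\begin{equation}\label{split}
Q\cong N^\vee\oplus R,\qquad\text{where } N^\vee:=\Hom_S(N,S(-d)).
\end{equation}
The module $R$ is torsion-free by \cref{dual}.
For each $m\in B_i$ with $i\le k$, the free module $N^\vee$ has one generator in each of the degrees $i,i+1,\dots,d-i$.

\begin{lem}\label{bottom}
If $k\geq\deg g(P)$, then $R=0$. In general, $\dim R_{k+1}=g_{k+1}(P)$.
\end{lem}
\begin{proof}
Suppose $k\geq\deg g(P)$. By monotonicity, $\deg g(G)\le k$ for every face $G$. So $J^\bullet=I^\bullet$ and $N=M$, and $R=0$.

For general $k$, take Hilbert series in \eqref{split}, and subtract the identity just obtained for large $k$. This shows that the Hilbert series of $R$ is
\[
\sum_{i>k}g_i(P)\,\frac{t^i+\dots+t^{d-i}}{(1-t)^d}\ -\ \sum_{G\subsetneq P}\ \sum_{a>k}g_a(G)\,\frac{t^{\rho(G)-a}}{(1-t)^{\rho(G)}}.
\]
In a nonzero term of the second sum, we have $\rho(G)-a>a\geq k+1$. So only the first sum contributes to $t^{k+1}$.
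\end{proof}

Now fix $0\le j\le d-1$, and choose general linear forms $\theta_1,\dots,\theta_j\in S$. For a graded $S$-module $X$, put
\[
\chi(X):=\dim\big(X/(\theta_1,\dots,\theta_j)X\big)_{j+1}.
\]

\begin{lem}\label{count}
We have $\chi(Q)=f_j^{\le k}(P)$ and $\chi(N^\vee)=\sum_{i\le k}m_{ij}\,g_i(P)$.
\end{lem}
\begin{proof}
Let $X=A_G(a-\rho)$, where $G$ is a proper face, $\rho=\rho(G)$ and $0\le a\le\rho$. We claim that the higher Koszul homology of $\theta_1,\dots,\theta_j$ on $X$ vanishes in degree $j+1$, and that
\begin{equation}\label{piece}
\chi(X)=\binom{a}{\rho-j-1}.
\end{equation}
If $\rho\geq j$, then the $\theta$'s are a regular sequence on $X$. The quotient is a polynomial ring in $\rho-j$ variables with its generator in degree $\rho-a$, which gives \eqref{piece}.
If $\rho<j$, then the Koszul homology is an exterior algebra on $j-\rho$ generators of degree $1$, shifted up by $\rho-a$. It lies in degrees at most $j-a$, and both sides of \eqref{piece} are zero. This proves the claim.

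By the long exact sequence of Koszul homology, $\chi$ is additive along the filtration of \cref{dual}. Since $\rho(G)-j-1=\dim G-j$, we get $\chi(Q)=f_j^{\le k}(P)$.

If $G$ is a facet, then $A_G\cong S$. So \eqref{piece} also gives $\chi(S(a-d))=\binom{a}{d-j-1}$. Each $m\in B_i$ with $i\le k$ therefore contributes
\[
\sum_{a=i}^{d-i}\binom{a}{d-j-1}=\binom{d+1-i}{d-j}-\binom{i}{d-j}=m_{ij}
\]
to $\chi(N^\vee)$.
\end{proof}

\begin{proof}[Proof of \cref{main}, parts (\ref{main:ineq}) and (\ref{main:eq})]
By \eqref{split} and \cref{count},
\[
f_j^{\le k}(P)-\sum_{i\le k}m_{ij}\,g_i(P)=\chi(R)\geq0 .
\]
If $g_{k+1}(P)=0$, then $\deg g(P)\le k$ by \cref{gfacts}(\ref{g:zero}). So $R=0$ by \cref{bottom}, and equality holds.

Suppose instead that $g_{k+1}(P)>0$ and $j\geq k$. By \cref{bottom}, there is a nonzero $x\in R_{k+1}$.
As $R$ is finitely generated and torsion-free, some homogeneous $S$-linear map $\varphi\colon R\to S$ has $\varphi(x)\neq0$.
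Since $j<d$ and the $\theta$'s are general, $\varphi(x)$ stays nonzero in the polynomial ring $S/(\theta_1,\dots,\theta_j)$.
Let $z\in S$ be a linear form that is nonzero in this ring. Then $\varphi(z^{j-k}x)$ is nonzero there too.
So $z^{j-k}x$ is a nonzero element of degree $j+1$ in $R/(\theta_1,\dots,\theta_j)R$, and $\chi(R)>0$.
\end{proof}

\section{The polynomial of $\mathcal Y_V$}
In this section we prove \cref{gamma}. Put $r:=d+1$.

\subsection{An integral formula}
Define an element of the incidence algebra, polynomial in a variable $\xi$, by
\[
\Lambda_{xy}(\xi):=\xi^{\rho}\,g_{xy}(1-1/\xi)=\sum_i g_i(y/x)\,\xi^{\rho-i}(\xi-1)^i .
\]
If $\xi=1/(1-t)$, then $\Lambda_{xy}(\xi)=g_{xy}(t)/(1-t)^\rho$, and $t\mapsto1/t$ becomes $\xi\mapsto1-\xi$. So \eqref{recursion} says
\begin{equation}\label{reflect}
\Lambda(1-\xi)=\Lambda(\xi)^\sigma\zeta .
\end{equation}
Let $\omega_n$ be the function equal to $(n+1)\,g_n(y/x)$ on intervals of rank $2n+1$, and zero on all others. It is nonnegative.
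The next lemma restates an identity of Kalai from the appendix of \cite{Br}. We include a short proof.

\begin{lem}\label{ode}
We have $\Lambda'(\xi)=\Omega(\xi)\Lambda(\xi)$, where $\Omega(\xi):=\sum_{n\geq0}\omega_n\,(\xi(\xi-1))^n$.
\end{lem}
\begin{proof}
Put $W:=\Lambda'\Lambda^{-1}$. It vanishes on the diagonal, so let $x<y$.
The polynomial $\Lambda_{xy}$ has degree at most $\rho$ and vanishes at $0$ to order at least $(\rho+1)/2$. The same then holds for $(\Lambda^{-1})_{xy}$.
Hence $\deg W_{xy}\le\rho-1$, and $W_{xy}-\Lambda'_{xy}$ vanishes at $0$ to order at least $\rho/2$.
In particular, $W_{xy}$ vanishes at $0$ to order at least $(\rho-1)/2$.

Differentiating \eqref{reflect} gives $W(1-\xi)=-W(\xi)^\sigma$. So $W_{xy}$ vanishes to the same order at $1$.
If $\rho$ is even, this forces $W_{xy}=0$. If $\rho=2n+1$, then $W_{xy}$ is a multiple of $(\xi(\xi-1))^n$. Its coefficient of $\xi^n$ is that of $\Lambda'_{xy}$, namely $(-1)^n(n+1)g_n(y/x)$.
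\end{proof}

A \word{word} is a product $\omega_{n_1}\cdots\omega_{n_m}$ with $\sum(2n_i+1)=r$, evaluated on $[\emptyset,P]$. Its \word{degree} is $\sum n_i$.

\begin{prop}\label{integral}
The polynomial $\gamma_P$ of \cref{gamma} exists and is unique. With $\phi(\tau):=u\tau+v(1-\tau)-\tau(1-\tau)$, it is the following sum over words:
\[
\gamma_P(u,v)=\sum \omega_{n_1}\cdots\omega_{n_m}\int_{1\geq\tau_1\geq\dots\geq\tau_m\geq0}\phi(\tau_1)^{n_1}\cdots\phi(\tau_m)^{n_m}\,d\tau .
\]
\end{prop}
\begin{proof}
Set
\[
b:=\frac1{1-s},\qquad a:=1-\frac1{1-t},\qquad \lambda:=b-a=\frac{1-st}{(1-s)(1-t)}.
\]
Let $e_{xy}(s):=e(y/x,s)$ and $e^*_{xy}(t):=e((y/x)^*,t)$, so that $H=e(s)\,\zeta\,e^*(t)$.
We have $e(s)=\Lambda(1-b)^\sigma$, so $e(s)\zeta=\Lambda(b)$ by \eqref{reflect}.
By \cref{gfacts}(\ref{g:inv}), $e^*(t)=\Lambda(a)^{-1}$. Therefore
\begin{equation}\label{transport}
H=\Lambda(b)\,\Lambda(a)^{-1}.
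\end{equation}
Iterate \cref{ode}. The series terminates because $\Omega$ vanishes on the diagonal, and we get
\[
H=\sum_m\int_{b\geq \xi_1\geq\dots\geq \xi_m\geq a}\Omega(\xi_1)\cdots\Omega(\xi_m)\,d\xi .
\]
Substitute $\xi=a+\lambda\tau$. Then $\xi(\xi-1)/\lambda^2$ is a monic quadratic in $\tau$. Its values at $1$ and $0$ are
\[
u=\frac{b(b-1)}{\lambda^2}=\frac{s(1-t)^2}{(1-st)^2},\qquad v=\frac{a(a-1)}{\lambda^2}=\frac{t(1-s)^2}{(1-st)^2},
\]
so it equals $\phi(\tau)$. Each letter $\omega_n$ contributes a factor $\lambda^{2n+1}$, and so $H_P=\lambda^r\gamma_P(u,v)$.
Uniqueness holds because $u$ and $v$ are algebraically independent.
\end{proof}

\begin{cor}\label{words}
The coefficient $\gamma_{pq}$ is a linear combination of words of degree at least $p+q$. Every word of degree exactly $p+q$ has a positive coefficient. Words of degree greater than $\deg g(P)$ vanish on $P$.
\end{cor}
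\begin{proof}
As a polynomial in $u$ and $v$, $\phi$ has degree one, and its linear part has positive coefficients for $0<\tau<1$. This gives the first two assertions.
If a word of degree $n$ is nonzero on $P$, then some chain $\emptyset=x_0<\dots<x_m=P$ has $g_{n_i}(x_i/x_{i-1})>0$ for all $i$. Monotonicity then gives $g_n(P)>0$.
\end{proof}

\subsection{Proof of \cref{gamma}}
Setting $t=0$ in \eqref{transport} gives $\gamma_P(s,0)=g(P,s)$.
The definition of $H_P$ gives $H_{P^*}(s,t)=H_P(t,s)$.
By \eqref{recursion} for the dual polytope, $(\zeta e^*(t))_{xy}=g^*_{xy}(t)/(1-t)^\rho$, so $(1-t)^rH_P(t,t)=Z_P(t)$.
These three facts prove (\ref{gamma:spec}).

Next, \eqref{transport} and \cref{ode} give $\partial H/\partial a=-H\,\Omega(a)$. At fixed $b$, we have
\[
\frac{\partial\lambda}{\partial a}=-1,\qquad \lambda\frac{\partial u}{\partial a}=2u,\qquad \lambda\frac{\partial v}{\partial a}=u+v-1 .
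\]
Substituting $H=\lambda^\rho\gamma$ on every interval, we find
\[
\big(r-2u\,\partial_u+(1-u-v)\,\partial_v\big)\gamma_P=\sum_{G\subsetneq P}\ \sum_n\gamma_G(u,v)\,(\omega_n)_{GP}\,v^n .
\]
The coefficient of $u^pv^q$ in this equation is
\begin{equation}\label{pde}
(q+1)(\gamma_{p,q+1}-\gamma_{p-1,q+1})+(r-2p-q)\gamma_{pq}=\sum_{G\subsetneq P}\ \sum_n\gamma_{p,q-n}(G)\,(\omega_n)_{GP}.
\end{equation}
For $q=0$, the right side is the sum of $g_p(F)$ over the facets $F$. Summing over $p\le k$ gives
\begin{equation}\label{gammak1}
\gamma_{k1}=\sum_{F}\sum_{p\le k}g_p(F)-\sum_{p\le k}(r-2p)\,g_p(P).
\end{equation}
Since $m_{p,d-1}=r-2p$, this is (\ref{gamma:facet}).

We turn to (\ref{gamma:pos}). By \cref{words}, $\gamma_{pq}\geq0$ when $p+q=\deg g(P)$, and $\gamma_{pq}=0$ when $p+q>\deg g(P)$.
If $\min(p,q)\le1$, apply (\ref{gamma:spec}), (\ref{gamma:facet}) and \cref{main}(\ref{main:ineq}) to $P$ or to $P^*$.

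Finally, let $\delta$ be the largest degree of $g(F)$ over the facets $F$.
For $p>\delta$, the right side of \eqref{pde} vanishes, by monotonicity and \cref{words}. So
\[
\gamma_{p-1,q+1}=\gamma_{p,q+1}+\frac{r-2p-q}{q+1}\,\gamma_{pq}\qquad(p>\delta).
\]
If $\gamma_{pq}\neq0$, then $2p+2q<r$, so the fraction is positive.
Start from $\gamma_{p0}=g_p(P)\geq0$, and induct upward on $q$ and downward on $p$. This gives $\gamma_{pq}\geq0$ for all $p\geq\delta$. \qed

\section{Independence from the convolution inequalities}
It remains to prove \cref{main}(\ref{main:new}).
A \word{Kalai convolution} in rank $r$ is a product $\psi_1\cdots\psi_m$ in the incidence algebra, evaluated on $[\emptyset,P]$.
Each factor $\psi_i$ is $g_{n_i}$ or $g^*_{n_i}$, restricted to intervals of some rank $r_i>2n_i$, and $\sum r_i=r$.
Its \word{degree} is $\sum n_i$.
We regard words and convolutions as linear functionals on the span of the flag vectors of $d$-polytopes.

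\begin{lem}\label{basis}
The words form a basis of the space of these functionals.
\end{lem}
\begin{proof}
Apply \cref{integral} to $\gamma_{00}=1$. It shows that the restriction of $\zeta$ to intervals of any fixed positive rank is a combination of products of the $\omega_n$.
Flag numbers are products of such restrictions, so the words span.
The number of words is the number of compositions of $r$ into odd parts. This is the Fibonacci number $F_r$, with $F_1=F_2=1$.
By Bayer and Billera \cite{BB}, the flag vectors of $d$-polytopes span a space of dimension $F_r$.
\end{proof}

\begin{proof}[Proof of \cref{main}(\ref{main:new})]
By \cref{gamma}(\ref{gamma:facet}), we must show that $\gamma_{k1}$ is not a nonnegative combination of Kalai convolutions.

We first reduce to $d=2k+4$. The facets of a pyramid over $P$ are $P$ and the pyramids over the facets of $P$. So $\gamma_{k1}$ is unchanged by taking pyramids, by \eqref{gammak1} and \cref{gfacts}(\ref{g:pyr}).
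In a chain from the bottom to the top of the face lattice of the pyramid, exactly one step acquires the apex. That step is the pyramid over an interval of $P$, and the other steps are intervals of $P$.
Hence a Kalai convolution of the pyramid is a sum of Kalai convolutions of $P$. An expression for $\gamma_{k1}$ in dimension $d$ therefore gives one in dimension $d-1$.

Now put $K:=k+1\geq2$ and $r=2K+3$, and suppose that $\gamma_{K-1,1}$ is a positive combination of Kalai convolutions.
Recall that $g_n=\gamma_{n0}$ and $g_n^*=\gamma_{0n}$.
By \cref{words}, a convolution of degree $n$ is a nonzero nonnegative combination of words of degree $n$, plus words of higher degree.
The functional $\gamma_{K-1,1}$ involves no word of degree less than $K$. By \cref{basis}, every convolution used has degree at least $K$.

Such a convolution satisfies $\sum(r_i-2n_i)\le3$. Unless it is $g_K$ or $g_K^*$, each of its factors has $r_i-2n_i\le2$.
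In rank $r_i\le 2n_i+2$ there are no words of degree greater than $n_i$, so such a factor is a nonnegative combination of words. Hence, for some $x,y\geq0$,
\[
\gamma_{K-1,1}=x\,\gamma_{K0}+y\,\gamma_{0K}+(\text{a nonnegative combination of words}).
\]

For $p+q=K$, we read off three coefficients of $\gamma_{pq}$ from \cref{integral}, using the Beta integral:
\[
\begin{array}{c|ccc}
\text{word}&\omega_{K+1}&\omega_K\omega_0\omega_0&\omega_0\omega_0\omega_K\\\hline\\[-2ex]
\text{coefficient}&-\dfrac{(p+1)(q+1)}{(K+2)(K+3)}&\dfrac{(p+1)(p+2)}{2(K+1)(K+2)(K+3)}&\dfrac{(q+1)(q+2)}{2(K+1)(K+2)(K+3)}
\end{array}
\]
Comparing these coefficients on the two sides gives
\begin{align*}
(K+1)(x+y)&\geq2K,\\
(K+1)(K+2)\,x+2y&\le K(K+1),\\
2x+(K+1)(K+2)\,y&\le6 .
\end{align*}
Add the last two inequalities and use the first:
\[
K^2+K+6\ \geq\ (K^2+3K+4)(x+y)\ \geq\ \frac{2K(K^2+3K+4)}{K+1}\ >\ 2K(K+2).
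\]
So $K^2+3K<6$, which contradicts $K\geq2$.
\end{proof}

\begin{rmk}
Two questions remain.
First, is every coefficient $\gamma_{pq}$ nonnegative? A positive answer would make $Z_P$ $\gamma$-positive for all polytopes, as it is for matroids.
Second, \cref{main} makes sense for the Las Vergnas face lattice of any oriented matroid, but our proof needs a realization in order to use \cref{ih}.
For non-realizable oriented matroids, the inequalities with $j=k$ are instances of Stanley's conjecture \cite{St87} on the $g$-numbers of Gorenstein* lattices.
\end{rmk}

\end{document}
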